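\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ee}{e^+e^-}

\begin{document}

\begin{center}
{\Large\bf On the Isospin Amplitudes for Electron-Positron Annihilation
into Nucleon-Antinucleon Pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
The ratio $\sigma(\ee\to\bar pp)/\sigma(\ee\to\bar nn)$ near threshold is
governed by the relative size and phase of the isoscalar and isovector
amplitudes. These have so far been estimated by assuming a single intermediate
state, or fitted using models of the $\bar NN$ interaction. We show that
unitarity determines them from the singularities of unpolarized $\ee$ cross
sections at the $\bar nn$ threshold. We derive closed formulae for both complex
amplitudes, including their absolute phases, and for both complex $\bar NN$
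scattering lengths. They include the Coulomb force and the nucleon mass
difference, and need no $\bar NN$ scattering input. Applying them in full
requires a more precise scan than now exists. Present data already exclude
dominance of the isovector channel by a single state, and an estimate based on
the six-pion cross section disfavours a nearly pure isoscalar amplitude.
\end{abstract}
\vfill
\newpage

Measurements at VEPP-2000 now follow nucleon pair production down to its
threshold. The CMD-3 collaboration finds that $\sigma_p\equiv\sigma(\ee\to\bar
pp)$ rises to about $0.9$~nb within a few MeV~\cite{CMD}, and SND finds
$\sigma_n\equiv\sigma(\ee\to\bar nn)=0.4$ to $0.6$~nb below
$1908$~MeV~\cite{SND}. Thus
\begin{equation}
f\equiv{\sigma_p\over\sigma_n}\simeq 1.5\ \hbox{to}\ 2.3 ,
\label{data}
\end{equation}
and the neutron excess suggested by FENICE~\cite{FENICE} has not been confirmed,
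either here or at higher energies~\cite{BES}. In the same narrow region, the
cross section for $\ee\to3(\pi^+\pi^-)$ drops by a quarter~\cite{CMD}.

We recall that Ellis and Karliner~\cite{EK} analyzed $f$ in terms of amplitudes
$A_I$ with isospin $I=0,1$:
\begin{equation}
A_{p,n}=A_1\pm A_0,\qquad {A_0\over A_1}\equiv\epsilon\,e^{i\alpha},\qquad
f=\left|{1+\epsilon e^{i\alpha}\over1-\epsilon e^{i\alpha}}\right|^2 ,
\label{ratio}
\end{equation}
where the last equation ignores the Coulomb force and the mass difference. They
assumed that one intermediate meson state dominates each channel, and obtained
\begin{equation}
\epsilon=\sqrt{\sigma_0\over\sigma_1}\;
\sqrt{\sigma(\bar NN\to I=0)\over\sigma(\bar NN\to I=1)} ,
\label{EKformula}
\end{equation}
where $\sigma_I$ is the cross section for $\ee\to$ mesons with isospin $I$. This
gave $\epsilon$ between $1/10$ and $1/3$. The phase $\alpha$ was adjusted to fit
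$f$, and they asked how it might be tested.

This question is still open. The nucleon cross sections alone give an interval
for $\epsilon$ that is symmetric under $\epsilon\to1/\epsilon$, as is seen
from~(\ref{ratio}); see~\cite{Cao} for an analysis of this kind. Calculations of
the final-state interaction describe the nucleon and meson line shapes
well~\cite{Juelich,DMS,MS,Jia,JM,SBM}, but they fit the production sources and
disagree about them. In a convention where $+1$ is pure $I=0$ and $-1$ is pure
$I=1$, the ratio of the neutron and proton sources is close to $+1$ in the fit
of~\cite{Jia} that uses antiprotonic hydrogen. It is $0.26-0.08\,i$
in~\cite{MS}, and $-0.56+0.12\,i$, with large errors, in~\cite{JM}. These
sources depend on the scheme, and their common phase is not determined. Where
meson channels are included, each has its own free couplings~\cite{MS,JM}, so
they do not constrain the nucleon amplitudes.

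Our approach is to sum over all the meson channels with a given isospin, since
unitarity then eliminates their couplings. We keep the aim of~\cite{EK}, which
was to infer the nucleon amplitudes from meson data, but allow any number of
intermediate states. The main result is that {\it the threshold singularities of
$\sigma_0$, $\sigma_1$, $\sigma_p$ and $\sigma_n$ determine $\epsilon$ and
$\alpha$, without any model or measurement of $\bar NN$ scattering}.

The idea that a threshold cusp carries phase information is due to Wigner, Breit
and Baz~\cite{cusp}. It has been used to measure $\pi\pi$ scattering
lengths~\cite{Cabibbo}, and the cusps at two thresholds split by isospin
violation have recently been related to each other~\cite{Sone}. The cusp in
$\sigma_p$ at the $\bar nn$ threshold appears in~\cite{MS,Jia}. To our
knowledge, the inversion formulae (\ref{ideal}), (\ref{usol}) and (\ref{final})
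below are new.

We assume one-photon annihilation, unitarity, time-reversal invariance and the
usual analyticity at a two-body threshold. As in the treatment of $\bar KN$
scattering by Dalitz and Tuan~\cite{DT}, we keep the violation of isospin by the
nucleon masses and by the Coulomb force outside a radius $R\sim1$~fm, and neglect
it elsewhere. We also neglect the $\bar NN$ D waves at threshold, where their
rates are suppressed by four powers of the momentum.

Let $F_I$ be the vector of amplitudes for $\ee\to$ mesons with isospin $I$. Our
normalization is
\begin{equation}
\sigma_I=\|F_I\|^2,\qquad \sigma_p=\im L_p\,|A_p|^2,\qquad
\sigma_n=\im L_n\,|A_n|^2 ,
\end{equation}
so that $A_p$ and $A_n$ are proportional at threshold to the Sachs form factors
$G_p$ and $-G_n$. The functions describing the propagation of the pairs
are~\cite{DT}
\begin{equation}
L_n=ik,\qquad
L_p=ik_p-{2\over a_B}\left[\ln(-2ik_pR)
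+\psi\Big(1-{i\over k_pa_B}\Big)+2\gamma_E\right] .
\label{loops}
\end{equation}
Here $k$ and $k_p$ are the neutron and proton momenta, which are positive
imaginary below their thresholds, and $a_B=57.6$~fm is the Bohr radius of
protonium. We write $\rho\equiv\im L_p$.

With these assumptions, the general solution of the unitarity conditions has the
$K$-matrix form~\cite{DT,Aitchison}
\begin{equation}
F_I=P_I+iK_IF_I+K'_IU_I,\qquad
A_I=P'_I+iK'_I\cdot F_I+\tfrac12K''_IU_I ,
\label{Kmatrix}
\end{equation}
where $U_{1,0}\equiv L_pA_p\pm L_nA_n$. The symmetric matrices $K_I$, the vectors
$P_I,K'_I$ and the numbers $P'_I,K''_I$ are real and regular at threshold, but
are otherwise arbitrary functions of energy. Solving the first equation and
inserting it in the second gives
\begin{equation}
F_I=f_I+t_IU_I,\qquad A_I=g_I+\tfrac12a_IU_I ,
\label{reduced}
\end{equation}
where $f_I=(1-iK_I)^{-1}P_I$, $t_I=(1-iK_I)^{-1}K'_I$, $g_I=P'_I+iK'_I\cdot f_I$
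and $a_I=K''_I+2iK'_I\cdot t_I$. In the isospin limit, $g_I$ is the production
amplitude at threshold and $a_I$ is the $^3S_1$ scattering length, with
$\im a_I\ge0$.

The matrix $(1+K_I^2)^{-1}$ is both the real part of $(1-iK_I)^{-1}$ and the
product of this matrix with its adjoint. Hence
\begin{equation}
\langle f_I,t_I\rangle=\im g_I,\qquad \|t_I\|^2=\tfrac12\im a_I ,
\label{gram}
\end{equation}
where the scalar product is antilinear in its first argument. What matters below
is that {\it the overlap $\langle f_I,t_I\rangle$ is real, separately for each
isospin}. It follows from (\ref{reduced}) and (\ref{gram}) that
\begin{equation}
\sigma_I=\|f_I\|^2+2\im g_I\,\re U_I+\tfrac12\im a_I\,|U_I|^2 .
\label{shape}
\end{equation}
Apart from a smooth background, the meson line shapes depend only on the
quantities that govern nucleon production.

It is instructive to start in the isospin limit, $L_p=L_n=ik$. Let $\phi_I$ be
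the phase of $g_I$, and define $c_I\in[0,1]$ by $|\langle
f_I,t_I\rangle|=c_I\|f_I\|\,\|t_I\|$. This measures the overlap of the meson
state made by the photon with the one made by annihilation. At threshold,
(\ref{gram}) gives
\begin{equation}
\epsilon\,|\sin\phi_0|\,c_1=|\sin\phi_1|\,c_0\,
\sqrt{\sigma_0\over\sigma_1}\,\sqrt{\im a_0\over\im a_1} .
\end{equation}
Since the annihilation cross sections are proportional to $\im a_I$, this is the
exact form of (\ref{EKformula}). Dominance by single states means $c_0=c_1=1$.

Without some such assumption, the inputs of (\ref{EKformula}) say nothing about
$\epsilon$ or $\alpha$. To see this, fix $\sigma_I$ and $a_I$ at threshold and
choose any $g_I$ with $(\im g_I)^2\le\frac12\sigma_I\im a_I$. These values are
realized by taking $K_I=0$, $P'_I=\re g_I$, $K''_I=\re a_I$, and real vectors
$P_I,K'_I$ with squared lengths $\sigma_I$, $\frac12\im a_I$ and scalar product
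$\im g_I$. Every complex ratio $g_0/g_1$ can be obtained in this way.

The missing information is in the energy dependence. In the same limit
$U_I=2ikg_I+O(k^2)$, and (\ref{shape}) becomes
\begin{equation}
\sigma_I(k)=\sigma_I(0)-\im(\zeta_Ik)+O(k^2),\qquad \zeta_I=4g_I\im g_I .
\end{equation}
Thus $\im\zeta_I$ and $\re\zeta_I$ are minus the slopes of $\sigma_I$ against
$|k|$ above and below threshold. Provided that neither cusp vanishes,
\begin{equation}
\epsilon\,e^{i\alpha}=\pm\,{\zeta_0\over\zeta_1}\,
\sqrt{\im\zeta_1\over\im\zeta_0} .
\label{ideal}
\end{equation}
This replaces (\ref{EKformula}), and supplies the phase as well. The two signs
correspond to $f$ and $1/f$, so the meson data predict the ratio up to the
interchange of proton and neutron.

In reality the two thresholds are $2.6$~MeV apart, and the Coulomb force cannot
be ignored on this scale. We therefore return to (\ref{loops}) and expand about
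the $\bar nn$ threshold. There $k_p=49$~MeV, and $L_p$ is a regular function of
energy with the value $L_p\simeq0.31\,i$~fm$^{-1}$ for $R=1$~fm.

An incoming $\bar nn$ wave is described by (\ref{reduced}) with $f_I=g_I=0$, and
with $U_1$ and $U_0$ shifted by $+1$ and $-1$. For $L_n=0$, let $T_p$ and $T_n$
be the resulting charge-exchange and elastic amplitudes. The annihilation
amplitudes are
\begin{equation}
T_1=(1+\tau)\,t_1,\qquad T_0=-(1-\tau)\,t_0,\qquad \tau\equiv L_pT_p .
\label{ann}
\end{equation}
The term $L_nA_n$ enters (\ref{reduced}) in just the same way as this incoming
wave. By linearity,
\begin{equation}
F_I(k)=F_I+ikA_n(k)\,T_I,\qquad A_{p,n}(k)=A_{p,n}+ikA_n(k)\,T_{p,n} ,
\label{linear}
\end{equation}
where the quantities with no argument are calculated with $L_n=0$, and are
regular functions of $k^2$.

We square (\ref{linear}), use $A_n(k)=A_n[1+ikT_n+O(k^2)]$, and from now on
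evaluate quantities with no argument at $k=0$. For $X=0,1,p$, on both sides of
the threshold,
\begin{equation}
\sigma_X(k)=\sigma_X-\im(z_Xk)+s\,\beta_X|k|^2+d_Xk^2+O(|k|^3) ,
\label{expand}
\end{equation}
while above it $\sigma_n(k)=sk\,[1-2\beta k+O(k^2)]$. The coefficients are
\begin{equation}
\begin{gathered}
s=|A_n|^2,\qquad \beta=\im T_n,\qquad z_X=2A_nw_X,\\
w_I=\langle F_I,T_I\rangle,\qquad w_p=\rho A_p^*T_p,\qquad
\beta_I=\|T_I\|^2,\qquad \beta_p=\rho|T_p|^2 .
\end{gathered}
\label{coeffs}
\end{equation}
The real numbers $d_X$ absorb the unknown energy dependence of (\ref{Kmatrix}),
including the effective ranges. They can be separated from the $\beta_X$ because
$k^2$ changes sign at threshold and $|k|^2$ does not. Hence $\sigma_p$, $s$,
$\beta$, $z_X$ and $\beta_X$ are all observable in unpolarized $\ee$
annihilation. The unitarity relations for $\ee\to\bar nn$ and $\bar nn\to\bar
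nn$ read
\begin{equation}
w_0+w_1+w_p=\im A_n,\qquad \beta_0+\beta_1+\beta_p=\beta .
\label{unitarity}
\end{equation}

The neutron amplitude follows at once. With $z\equiv z_0+z_1+z_p$, the first
relation gives $z=2A_n\im A_n$, or
\begin{equation}
A_n^2=s+iz .
\label{neutron}
\end{equation}
Equivalently, the total hadronic cross section has the slope $\re A_n^2$ against
$|k|$ above threshold and $-\im A_n^2$ below. This is Baz's argument applied to
$\ee$ annihilation. It needs neither isospin symmetry nor the neglect of D
waves, since only the sum over open channels enters. It gives the absolute phase
of the neutron form factor, and the test $|s+iz|=s$. In particular, the
cancellation between the nucleon and six-pion steps suggested in~\cite{OS} cannot
make the total cross section smooth if $s\ne0$. We choose either root of
(\ref{neutron}), since a common sign of all the production amplitudes is
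unobservable. Then $w_X=z_X/2A_n$ is known.

The proton amplitude is less immediate, since $w_p$ contains it only in
combination with the unknown $T_p$. Let $u\equiv L_pA_p$. From (\ref{coeffs}),
\begin{equation}
\tau=u\,w_p/\sigma_p .
\label{tau}
\end{equation}
At $k=0$ we have $U_0=U_1=u$, so (\ref{reduced}), (\ref{gram}) and (\ref{ann})
give
\begin{equation}
w_1=(1+\tau)\,v_1,\qquad w_0=-(1-\tau)\,v_0,\qquad
v_I\equiv\im g_I+\tfrac12u^*\im a_I .
\label{v}
\end{equation}
Multiply these equations by $1+\tau^*$ and $1-\tau^*$, respectively, and take
imaginary parts. The real overlaps $\im g_I$ drop out. Since
$\beta_{1,0}=\frac12|1\pm\tau|^2\im a_{1,0}$, we are left with
\begin{equation}
\im[(1+\tau^*)w_1]=-\beta_1\im u,\qquad \im[(1-\tau^*)w_0]=\beta_0\im u .
\end{equation}
Because of (\ref{tau}), {\it these are two linear equations for $u$ with
observable coefficients}:
\begin{equation}
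\im(u\Lambda_1)=-\im w_1,\qquad \im(u\Lambda_0)=\im w_0,\qquad
\Lambda_I\equiv\beta_I-{w_pw_I^*\over\sigma_p} .
\label{lines}
\end{equation}
Their solution is
\begin{equation}
A_p={u\over L_p},\qquad
u={\Lambda_1^*\im w_0+\Lambda_0^*\im w_1\over\im(\Lambda_0\Lambda_1^*)} .
\label{usol}
\end{equation}

Equations (\ref{neutron}) and (\ref{usol}) give $A_{1,0}=(A_p\pm A_n)/2$, and
hence $\epsilon$ and $\alpha$ at the physical $\bar nn$ threshold. The remaining
quantities follow as well. We now know $\tau$ from (\ref{tau}), and so $v_I$
from the first two equations in (\ref{v}). Taking the imaginary part of
$A_I=g_I+\frac12a_Iu$ gives $\im A_I=v_I+\frac12a_I\im u$. Therefore
\begin{equation}
a_I={2\,(\im A_I-v_I)\over\im u},\qquad g_I=A_I-\tfrac12a_Iu .
\label{final}
\end{equation}
The ratio $g_0/g_1$ is the value of $\epsilon e^{i\alpha}$ with the effects of
(\ref{loops}) removed.

We conclude that {\it the threshold coefficients determine both production
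amplitudes, up to a common sign, and both scattering lengths}. The exceptions
are the degenerate cases in which $A_n$, $\sigma_p$, $\im u$, $1\pm\tau$ or
$\im(\Lambda_0\Lambda_1^*)$ vanishes. These have measure zero, since each
quantity is a real-analytic function of $g_I$ and $a_I$ that does not vanish
identically. For the last one, take $g_I$ real. Then
$\Lambda_{1,0}=\frac12(1\pm\tau^*)\im a_{1,0}$, and the denominator in
(\ref{usol}) is $\frac12\im a_0\im a_1\im\tau$. No zero-range approximation has
been made. The solution is also overdetermined, since it must satisfy
$\rho|A_p|^2=\sigma_p$, $\beta_p=|w_p|^2/\sigma_p$ and the second relation in
(\ref{unitarity}).

The terms $\beta_I|k|^2$ will be the hardest to measure, and one can do without
them at the cost of a twofold ambiguity. Adding the equations (\ref{lines}) and
using (\ref{unitarity}),
\begin{equation}
\im\left[u\left(\beta-{w_p\im A_n\over\sigma_p}\right)\right]=\im(w_0-w_1) .
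\end{equation}
Here $\beta$ can be taken from the shape of $\sigma_n$. Unless the coefficient of
$u$ vanishes, this line meets the circle $|u|^2=|L_p|^2\sigma_p/\rho$ in at most
two points.

We now turn to what can be learnt from existing data. The first question is
whether $c_1=1$, as the derivation of (\ref{EKformula}) requires. We use a
Schwarz inequality of the type known for the pion form factor~\cite{EL}. At any
energy above threshold, the vector $\Phi$ of all flux-normalized production
amplitudes, D waves included, obeys $\Phi=S\Phi^*$. Let $\chi$ be the normalized
$I=1$, $^3S_1$ state of the $\bar NN$ system, and $1-\eta^2$ its probability to
annihilate. Then $\langle S\chi,\Phi\rangle=\langle\chi,\Phi^*\rangle$, whose
modulus is at most $\sqrt{\sigma_p+\sigma_n}$. On the left-hand side, the meson
states contribute a term of modulus $c_1\sqrt{(1-\eta^2)\sigma_1}$, where $c_1$
is the overlap at this energy. The $\bar NN$ states contribute at most
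$\eta\sqrt{\sigma_p+\sigma_n}$. Hence
\begin{equation}
c_1^2\le{1+\eta\over1-\eta}\;{\sigma_p+\sigma_n\over\sigma_1} .
\label{coherence}
\end{equation}

At $1.9$~GeV we have $\sigma_p+\sigma_n<1.6$~nb~\cite{CMD,SND}, whereas
$\sigma_1>20$~nb, mostly from four- and six-pion states~\cite{BaBar}. Thus
$c_1=1$ would need $\eta>0.85$, or an annihilation probability below $28\%$.
However, the triplet S waves are strongly absorbed at this energy~\cite{ZT}. The
scattering lengths fitted to that analysis in~\cite{DHM} are, in our sign
convention,
\begin{equation}
a_1\simeq(-0.44+0.96\,i)\ {\rm fm},\qquad a_0\simeq(-1.42+0.88\,i)\ {\rm fm},
\label{lengths}
\end{equation}
and the first corresponds to $\eta\simeq|1+ika_1|/|1-ika_1|\simeq0.25$. Even if
we only assume $\eta<0.6$, we find $c_1^2<1/3$. Therefore {\it the same single
state cannot dominate both $\ee$ and $\bar NN$ annihilation in the isovector
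channel}.

The second question is whether the $I=0$ amplitude could dominate. Here we can
offer only an estimate, for which we treat the parameters in (\ref{reduced}) as
constants between two energies $E_-$ and $E_+$. Consider an $I=1$ final state
$j$ that accounts for a fraction $B_j$ of $\|t_1\|^2$. The triangle inequality
gives
\begin{equation}
\left|\sqrt{\sigma_j(E_+)}-\sqrt{\sigma_j(E_-)}\right|\le
\sqrt{\tfrac12B_j\im a_1}\;|\Delta U_1| .
\label{step}
\end{equation}
In matrix notation $U={\cal L}A$, where ${\cal L}$ has diagonal elements
$L_p+L_n$ and off-diagonal elements $L_p-L_n$. Subtracting this equation at the
two energies and using $\Delta A=\frac12a\,\Delta U$, with $a={\rm
diag}(a_1,a_0)$, we obtain
\begin{equation}
\Delta U=\left(1-\tfrac12{\cal L}_-a\right)^{-1}
({\cal L}_+-{\cal L}_-)\,A(E_+) .
\end{equation}
We choose $E_-=1872$~MeV and $E_+=1884$~MeV, where $(L_p,L_n)$ equals
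$(-0.333,\,-0.414)$ and $(-0.014+0.481\,i,\ 0.343\,i)$~fm$^{-1}$, respectively.
With (\ref{lengths}), this gives $|\Delta
U_1|\simeq1.19\,|A_1+0.26\,iA_0|$~fm$^{-1}$.

For $3(\pi^+\pi^-)$, the CMD-3 fit falls from $1.54$ to $1.13$~nb with a width of
$0.0\pm2.5$~MeV, and $B_j\simeq0.06$~\cite{CMD,KBR}. Taking the fall to be
complete within our interval, and $\sigma_p=0.9$~nb, $\sigma_n=0.4$~nb at $E_+$,
we have
\begin{equation}
|A_1+0.26\,iA_0|\gtrsim0.88,\qquad |A_p|=1.37,\qquad |A_n|=1.08 ,
\end{equation}
in units of $({\rm nb\,fm})^{1/2}$. The last two numbers alone allow
$0.12\le\epsilon\le8.5$, with $|A_0|^2+|A_1|^2=1.52$. The first requires
$|A_1|+0.26|A_0|\gtrsim0.88$, and so
\begin{equation}
\epsilon\lesssim1.8 .
\label{estimate}
\end{equation}
The neglected range corrections could be tens of percent, so (\ref{estimate}) is
not a rigorous limit. Nevertheless, the nearly pure isoscalar solution
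$\epsilon=8.5$ would need $B_j\simeq0.4$, more than six times the observed value.

We have not fitted the data, and they are not yet precise enough to evaluate
(\ref{usol}). One MeV from threshold, the term linear in $k$ is of order
$0.2$~nb, out of a total of about $40$~nb. This is comparable to the present
point-to-point errors in the four-pion channel~\cite{CMD}. Since the energy
spread is also about $1$~MeV, one would fit (\ref{reduced}) and (\ref{shape}),
folded with the resolution and radiative corrections. Our result shows that the
parameters of such a fit are fixed by the threshold singularities themselves.
States made only of pions are assigned to $I=0$ or $1$ by $G$ parity, whereas
those with kaons need a separate isospin analysis. The neglected isospin
violation may be gauged by doubling $R$, which changes $L_p$ by $8\%$. Its
effect would be amplified near the degenerate cases.

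We comment finally on other reactions. The derivation of (\ref{neutron}) holds
at the S-wave threshold of any neutral baryon pair, so it would also give the
absolute phase of the $\Lambda$ form factor. Polarization measurements give only
the phase of $G_E/G_M$. It applies likewise to the $^1S_0$ amplitude for
$\gamma\gamma\to\bar nn$, a reaction whose study was suggested in~\cite{EK}.

We have shown in this paper that the isospin amplitudes behind the ratio
$\sigma(\ee\to\bar pp)/\sigma(\ee\to\bar nn)$ can be determined at threshold
without a model of the intermediate states. Dominance by a single state is
incompatible with the data, and in its absence the sizes of the meson cross
sections do not constrain $\epsilon$ or $\alpha$. Their threshold singularities,
together with those of the nucleon cross sections, fix both. A high-statistics
scan of all the hadronic channels around $1879$~MeV could therefore measure the
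phase left open in~\cite{EK}, and discriminate among the present fits.

\end{document}
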